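\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Gt}{\mathcal{G}^{\rm t}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Eq}{\mathcal{E}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\pfof}[1]{\medskip\noindent{\bf Proof of Theorem \ref{#1}:} }

\title{Euclidean Gibbs Measures of Quantum Anharmonic Oscillators
with Summable and Nonsummable Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

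\begin{abstract}
We study the Euclidean Gibbs measures of infinitely many
$\nu$-dimensional quantum anharmonic oscillators coupled by a matrix
$J$. For an arbitrary countable set of sites, and with no decay assumed
beyond $\sup_\ell\sum_{\ell'}|J_{\ell\ell'}|<\infty$, we show that:
(a) tempered Gibbs measures exist and form a compact set; (b) their
marginals are comparable, from both sides, with the laws of
noninteracting oscillators; (c) for potentials asymptotic to
$A|x|^{2r}$, the largest of $n$ displacements is asymptotic to an
explicit multiple of $(\log n)^{1/(r+1)}$; (d) uniqueness holds at high
temperatures, with no convexity assumption. For crystals we then drop
summability. Translation invariant Gibbs measures exist at all
temperatures whenever the Fourier transform of $J$ is bounded and upper
semicontinuous. This covers the dipole--dipole interaction in three
dimensions. We also prove a variational principle, moment bounds and a
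uniqueness criterion in this setting. A dipolar example shows that
without semicontinuity there may be no translation invariant Gibbs
measure.
\end{abstract}

\section{Introduction}

A light ion bound near a site of a solid is commonly modelled by a
quantum anharmonic oscillator. Its displacement creates an electric
dipole, and the forces between these dipoles drive the ordering seen in
ferroelectrics. The formal Hamiltonian of such a system is
\begin{equation}\label{H}
H=\sum_{\ell}\Big[\frac{|p_\ell|^2}{2m}+\frac a2|q_\ell|^2
+V_\ell(q_\ell)\Big]
-\frac12\sum_{\ell,\ell'}q_\ell\cdot J_{\ell\ell'}q_{\ell'},
\qquad m,a>0,
\end{equation}
where $q_\ell\in\R^\nu$ and $\ell$ runs over a countable set $\bL$. In
the Euclidean approach \cite{AHK}, its equilibrium states are measures
on configurations of loops which solve the Dobrushin--Lanford--Ruelle
(DLR) equations.

The general theory of these measures is due to Kozitsky and Pasurek
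\cite{KP}; see also \cite{AKPR,KKK,Pa}. Theorems 3.1--3.4 of \cite{KP}
give existence and compactness, sub-Gaussian moments, a logarithmic
support property, and a high-temperature uniqueness criterion. They
assume that $\bL$ is a sufficiently sparse subset of $\R^d$, that
\begin{equation}\label{J0}
\hat J_0=\sup_\ell\sum_{\ell'}|J_{\ell\ell'}|<\infty,
\end{equation}
and that $J$ remains summable after division by suitable summable
weights (Assumption (B) there). The uniqueness criterion also needs the
one-site energy to be convex up to a bounded term. The actual force
between dipoles decays like $|\ell-\ell'|^{-3}$ in $\R^3$, so it
violates even (\ref{J0}).

We ask how little decay such a theory needs. Our first group of results,
Theorems \ref{t1}--\ref{t4}, concerns arbitrary irregular systems and
assumes only (\ref{J0}) about $J$. The weights and the geometry are
removed, the tail and support estimates are made sharp, and
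high-temperature uniqueness is proved for all admissible potentials.

The second group, Theorems \ref{t5}--\ref{t8}, concerns crystals and
goes beyond (\ref{J0}). The statement one would hope for is that Gibbs
measures exist whenever $J$ is a bounded operator on $l^2(\Z^d)$. We
prove it when the Fourier transform of $J$ is upper semicontinuous,
which includes dipolar forces. We also show that the semicontinuity
cannot be omitted.

Section \ref{s2} contains the definitions. Section \ref{s3} states the
results and relates them to the literature. Section \ref{s4} collects
the estimates for the local specification, and the theorems are proved
in Sections \ref{s5}--\ref{s7}.

\section{Euclidean Gibbs Measures}\label{s2}

\subsection{The model and its path spaces}

The set $\bL$ is countably infinite and carries no metric. The
$J_{\ell\ell'}$ are real $\nu\times\nu$ matrices with
$J_{\ell'\ell}=J_{\ell\ell'}^{T}$ and $J_{\ell\ell}=0$. By $|\cdot|$ we
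denote the Euclidean norm or the operator norm. Throughout, the
potentials obey the hypothesis of \cite{KP}.

\medskip\noindent{\bf Assumption (A)} The $V_\ell$ are continuous, and
there are $r>1$, $A_V>0$, $B_V\in\R$ and a continuous $\overline V$ with
\[
A_V|x|^{2r}+B_V\le V_\ell(x)\le\overline V(x)
\qquad\text{for all }\ell\text{ and }x\in\R^\nu .
\]

Fix the inverse temperature $\beta>0$ and some $\alpha\in(0,1/2)$. Let
$C_\beta$ be the space of continuous $\beta$-periodic loops in $\R^\nu$,
with the supremum norm $\|\cdot\|_\infty$. The H\"older norm of order
$\alpha$ is $\|\cdot\|_\alpha$. The norm and scalar product of
$L^2_\beta=L^2([0,\beta];\R^\nu)$ are $\|\cdot\|$ and $(\cdot,\cdot)$.
We put
\begin{equation}\label{N}
N(\upsilon)=\|\upsilon\|^{2r}+\|\upsilon\|_\infty^{r+1}
+\|\upsilon\|_\alpha^2,\qquad \gamma=\frac1{2r-1}<1 .
\end{equation}
The sublevel sets of $N$ are compact in $C_\beta$.

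Let $\chi$ be the centered Gaussian measure on $C_\beta$ with covariance
$(-m\,\dd^2/\dd\tau^2+a)^{-1}$. An isolated oscillator, without and with
a field $h\in L^2_\beta$, is described by the probability measures
\[
\rho_\ell(\dd\upsilon)=\frac1{Z_\ell}
e^{-\int_0^\beta V_\ell(\upsilon(\tau))\dd\tau}\chi(\dd\upsilon),
\qquad
\rho^h_\ell(\dd\upsilon)=e^{(h,\upsilon)-\psi_\ell(h)}
\rho_\ell(\dd\upsilon).
\]
The space $\Omega=C_\beta^{\bL}$ has the product topology, and measures
on it have the weak topology. We write $\mu(f)=\int f\dd\mu$, and
$\Lambda\Subset\bL$ if $\Lambda$ is finite. The marginal of $\mu$ in
$\Lambda$ is $\mu_\Lambda$, and
$\rho_\Lambda=\bigotimes_{\ell\in\Lambda}\rho_\ell$.

\subsection{Local specification and tempered configurations}

Suppose that $0<\hat J_0<\infty$. The matrix
$P_{\ell\ell'}=|J_{\ell\ell'}|/\hat J_0$ is symmetric and substochastic.
For $\xi\in\Omega$, let $\|\xi\|$ be the vector $(\|\xi_\ell\|)_\ell$.
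We call $\xi$ admissible if $P\|\xi\|$ is finite at each site. For such
$\xi$, set
\begin{equation}\label{h}
h_\ell(\xi)=\sum_{\ell'}J_{\ell\ell'}\xi_{\ell'},\qquad
h^\Lambda_\ell(\xi)=h_\ell(\xi)
-\sum_{\ell'\in\Lambda}J_{\ell\ell'}\xi_{\ell'} .
\end{equation}
With $U_\Lambda(\omega)=\frac12\sum_{\ell,\ell'\in\Lambda}
(\omega_\ell,J_{\ell\ell'}\omega_{\ell'})$, the kernel
$\pi_\Lambda(\cdot|\xi)$ keeps $\xi$ outside $\Lambda$ and gives
$\omega_\Lambda$ the law
\begin{equation}\label{pi}
\frac1{Z_\Lambda(\xi)}\exp\Big\{U_\Lambda(\omega)
+\sum_{\ell\in\Lambda}(h_\ell^\Lambda(\xi),\omega_\ell)\Big\}
\rho_\Lambda(\dd\omega_\Lambda).
\end{equation}
For $\Lambda=\{\ell\}$ this law is $\rho_\ell^{h_\ell(\xi)}$.

\begin{definition}\label{d1}
A Euclidean Gibbs measure is a probability measure $\mu$ on admissible
configurations with $\mu\pi_\Lambda=\mu$ for all $\Lambda\Subset\bL$. It
is tempered, $\mu\in\Gt$, if it is carried by the set $\Omega^{\rm t}$
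of those $\xi$ for which, at every $\ell$, all $(P^n\|\xi\|)_\ell$ are
finite and
\[
\lim_{n\to\infty}\gamma^n\log^+(P^n\|\xi\|)_\ell=0 .
\]
\end{definition}
For nearest neighbor interactions this allows doubly exponential growth.
Under the hypotheses of \cite{KP}, our $\Gt$ is the set studied there
(Corollary \ref{c1}).

\subsection{Crystals with nonsummable interaction}\label{ss23}

Now let $\bL=\Z^d$ and $V_\ell=V$, and drop (\ref{J0}). We omit the
index in $\rho_\ell$ and $\psi_\ell$. A \emph{symbol} is a bounded Borel
map $\sigma$ from the torus $\mathbf T^d=(\R/2\pi\Z)^d$ to Hermitian
$\nu\times\nu$ matrices, with $\sigma(-p)=\overline{\sigma(p)}$. Put
$|\sigma|_\infty=\sup_p|\sigma(p)|$ and
\[
J_{\ell\ell'}=J(\ell-\ell'),\qquad
J(\ell)=(2\pi)^{-d}\int e^{ip\cdot\ell}\sigma(p)\dd p .
\]
Every translation invariant interaction which is bounded on $l^2$ arises
in this way. We do not identify symbols that agree almost everywhere,
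since the values on null sets prescribe how the series in (\ref{h}) is
summed. A symbol is \emph{upper semicontinuous} (u.s.c.) if
$p\mapsto\bar u\cdot\sigma(p)u$ is u.s.c.\ for every $u\in\mathbf C^\nu$.

Let $\mathcal S$ be the set of translation invariant probability
measures with $\mu(\|\omega_0\|^2)<\infty$. Each $\mu\in\mathcal S$ has a
spectral measure $S_\mu$, with values in nonnegative matrices, defined by
\[
\int e^{ip\cdot\ell}S_\mu(\dd p)
=\mu\Big(\int_0^\beta\omega_\ell(\tau)\omega_0(\tau)^T\dd\tau\Big).
\]
If $\sigma$ is a trigonometric polynomial, then
\begin{equation}\label{pl}
\mu(\|h_0\|^2)=\int\tr(\sigma^2\dd S_\mu),\qquad
e_\sigma(\mu)\stackrel{\rm def}{=}\frac12\int\tr(\sigma\,\dd S_\mu)
=\frac12\mu\big((h_0,\omega_0)\big).
\end{equation}
For general $\sigma$, choose polynomial symbols $\sigma_n\to\sigma$ in
$L^2(\tr S_\mu+\dd p)$ with $|\sigma_n|_\infty\le|\sigma|_\infty$. By
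(\ref{pl}) their fields converge in $L^2(\mu;L^2_\beta)$, and the limit
does not depend on the choice. We take this limit as the definition of
$h_\ell$; then (\ref{pl}) remains true. The kernels of $\sigma_n$
converge pointwise to $J$, so $h^\Lambda_\ell$ in (\ref{h}) is a
function of the loops outside $\Lambda$.

\begin{definition}\label{d2}
$\G(\sigma)$ is the set of $\mu\in\mathcal S$ such that, for every
$\Lambda\Subset\Z^d$, the conditional law of $\omega_\Lambda$ given the
other loops is (\ref{pi}).
\end{definition}
If $J$ is summable and $\sigma$ is its Fourier series, then $\G(\sigma)$
consists of the translation invariant elements of $\Gt$, by Corollary
\ref{c1}.

Let $H_\Lambda(\mu)=H(\mu_\Lambda|\rho_\Lambda)$ be the relative
entropy. It is convex and lower semicontinuous in $\mu$, and increasing
and superadditive in $\Lambda$, see \cite[Chapter 15]{Ge}. Limits over
boxes are always taken with all sides tending to infinity. By
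superadditivity, $s(\mu)=\lim|\Lambda|^{-1}H_\Lambda(\mu)$ exists and
equals the supremum over boxes. Set
\[
F_\sigma=e_\sigma-s,\qquad F^*(\sigma)=\sup_{\mathcal S}F_\sigma,\qquad
\Eq(\sigma)=\{\mu\in\mathcal S: F_\sigma(\mu)=F^*(\sigma)\}.
\]
The Fej\'er mean of $\sigma$ associated with a box $\Lambda$ is
\[
\sigma_\Lambda(p)=|\Lambda|^{-1}\sum_{\ell,\ell'\in\Lambda}
J(\ell-\ell')e^{-ip\cdot(\ell-\ell')}.
\]
It is the convolution of $\sigma$ with a probability density, and it
tends to $\sigma$ at each point of continuity. We shall also use
\begin{equation}\label{b}
b_n(p)=\prod_{j=1}^d\Big(\frac{\sin(np_j/2)}{n\sin(p_j/2)}\Big)^2 .
\end{equation}
The kernel of $b_n$ is nonnegative with sum one. Moreover
$b_n\to\one_{\{0\}}$ and $b_{2n}\le b_n$. Hence the field corresponding
to the symbol $\one_{\{0\}}$ is the polarization
$M=\lim|\Lambda|^{-1}\sum_{\ell\in\Lambda}\omega_\ell$.

\begin{remark}\label{diag}
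Here we allow $J(0)\ne0$. Replacing $\sigma$ by $\sigma-J(0)$ and $V$ by
$V(x)-x\cdot J(0)x/2$ preserves (A) and (\ref{pi}), and changes
$F_\sigma$ by a constant. So we may assume $J(0)=0$ when convenient.
\end{remark}

\subsection{The dipolar interaction}\label{ss24}

For $d=\nu=3$ let $K(x)=(3xx^T-|x|^2I)/|x|^5$, and let $J(\ell)=K(\ell)$
for $\ell\ne0$, $J(0)=0$. It is classical \cite{CK} that $J$ has a
symbol which is continuous off the origin and satisfies
\begin{equation}\label{dip}
\sigma_{\rm dip}(p)=\frac{4\pi}3I-4\pi\frac{pp^T}{|p|^2}+o(1),
\qquad p\to0 .
\end{equation}
We recall the reason. The explicit part of (\ref{dip}) is the Fourier
transform of the principal value of $K$. Take a smooth radial $\zeta$,
supported in the unit ball and equal to one near $0$. The transform of
$\zeta K$ is smooth and vanishes at $0$, and that of $(1-\zeta)K$ decays
rapidly. The periodization of the latter is $\sigma_{\rm dip}$. At $p=0$
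its nonzero translates add up to a traceless matrix with cubic symmetry,
that is, to zero.

We set $\sigma_{\rm dip}(0)=(4\pi/3)I$, which makes the symbol u.s.c. By
the same symmetry, its Fej\'er means over cubes vanish at $0$. Thus
$h_\ell$ is the Ces\`aro sum of (\ref{h}) over cubes plus the Lorentz
field $4\pi M/3$. This is the usual local field in a short-circuited
crystal.

For uniaxial dipoles, $\nu=1$, the symbol $\sigma_{\rm u}$ is the
$(3,3)$ entry of $\sigma_{\rm dip}$. The Fej\'er kernel of an
$n\times n\times n^2$ box gives mass $1-o(1)$ to the set
$\{|p_3|\le n^{-7/4},\ |p_1|\ge n^{-3/2}\}$. So along these boxes the
Fej\'er means of $\sigma_{\rm u}$ converge to $\sigma_{\rm u}$
everywhere, including at $0$.

\section{The Results}\label{s3}

\subsection{Summable interactions}

In this subsection only (A) and (\ref{J0}) are assumed.

\begin{theorem}\label{t1}
For each $\beta>0$, the set $\Gt$ is nonempty and compact.
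\end{theorem}

Next, up to an arbitrarily small loss in the exponent, the interaction
does not affect the probabilities of rare local events.

\begin{theorem}\label{t2}
There are $\kappa,C>0$ such that, for all $\mu\in\Gt$ and
$\Lambda\Subset\bL$,
\begin{gather}
\mu\Big(\exp\Big\{\kappa\sum_{\ell\in\Lambda}N(\omega_\ell)\Big\}\Big)
\le e^{C|\Lambda|},\label{ru}\\
\Big|\log\frac{\dd\mu_\Lambda}{\dd\rho_\Lambda}(\omega)
-U_\Lambda(\omega)\Big|
\le C\sum_{\ell\in\Lambda}\big(1+\|\omega_\ell\|^{1+\gamma}\big).
\label{den}
\end{gather}
For each $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that, for
all these $\mu,\Lambda$ and all Borel sets $B$,
\begin{equation}\label{ev}
C_\varepsilon^{-|\Lambda|}\rho_\Lambda(B)^{1+\varepsilon}
\le\mu_\Lambda(B)\le
C_\varepsilon^{|\Lambda|}\rho_\Lambda(B)^{1-\varepsilon}.
\end{equation}
\end{theorem}

Put $c(A)=2\sqrt{2mA}/(r+1)$.

\begin{theorem}\label{t3}
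Let $\mu\in\Gt$, let $\ell_1,\ell_2,\dots$ be distinct sites, and let
$Y_n=\max_{j\le n}\|\omega_{\ell_j}\|_\infty$. Then
$\limsup Y_n^{r+1}/\log n\le1/c(A_V)$ almost surely. If
$V_\ell(x)/|x|^{2r}\to A$ as $|x|\to\infty$, uniformly in $\ell$, then
\[
\lim_{n\to\infty}\frac{Y_n^{r+1}}{\log n}=\frac{r+1}{2\sqrt{2mA}}
\qquad\mu\text{-a.s.}
\]
\end{theorem}
The limit does not depend on $\beta$, on $J$ or on the phase $\mu$.

\begin{theorem}\label{t4}
The set $\Gt$ has exactly one element if
\begin{equation}\label{un}
\sup_\ell\rho_\ell\big(\exp\{25\hat J_0\|\upsilon\|^2\}\big)\le e .
\end{equation}
There is $c>0$, independent of $\beta$ and $J$, such that (\ref{un})
holds whenever $\beta\le1/2$ and
$\hat J_0\,\beta^{1-1/r}(\log\beta^{-1})^{1/r}\le c$.
\end{theorem}

\subsection{Nonsummable interactions}

Some homogeneity is needed beyond (\ref{J0}). Take
$\bL=\{0,1,2,\dots\}$, $\nu=1$, $V_\ell(x)=x^4-x$, and
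$J_{0k}=J_{k0}=1/k$ for $k\ge1$, with all other entries zero. This
matrix is Hilbert--Schmidt. Given $\omega_0$, the DLR equations make the
$\omega_k$ independent with laws $\rho^{\omega_0/k}$. The variables
$\int\omega_k\dd\tau$ then have bounded variances, and their means have
a positive limit. Hence the series for $\int h_0\dd\tau$ diverges to
$+\infty$, and there is no Gibbs measure. We therefore turn to the
crystals of Subsection \ref{ss23}.

\begin{theorem}\label{t5}
For every $\beta>0$ and every symbol, $\Eq(\sigma)\subset\G(\sigma)$.
\begin{itemize}
\item[(a)] If $\sigma$ is u.s.c., then $\Eq(\sigma)$ is nonempty, convex
and compact. In particular, $\G(\sigma)\neq\emptyset$.
\item[(b)] If $\sigma_\Lambda\to\sigma$ everywhere along some sequence
of boxes, then $\G(\sigma)=\Eq(\sigma)$.
\end{itemize}
\end{theorem}
Thus, for any continuous symbol $\sigma$, the set
$\G(\sigma+\sigma_{\rm dip})$ is nonempty, and the sets $\G(\sigma)$ and
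$\G(\sigma+\sigma_{\rm u})$ are nonempty and compact.

\begin{theorem}\label{t6}
For every symbol, $\mu(N(\omega_0)^{2-1/r})$ is bounded on $\G(\sigma)$,
so this set is relatively compact. Suppose also that $\sigma$ is
continuous off $0$, and that $J$ is the sum of a summable kernel and a
kernel $J'$ with $|J'(\ell)-J'(\ell')|\le C(1+|\ell|)^{-d-1}$ for
$|\ell-\ell'|=1$. Then there is $c>0$ such that
\begin{equation}\label{cz}
\mu\big(\exp\{cN(\omega_0)^{1-1/r}\}\big)\le2
\qquad\text{for all }\mu\in\G(\sigma).
\end{equation}
\end{theorem}
Dipolar interactions meet these conditions. By the Borel--Cantelli
lemma, (\ref{cz}) gives $N(\omega_\ell)=O((\log|\ell|)^{r/(r-1)})$
almost surely.

\begin{theorem}\label{t7}
Let $J(0)=0$ and $V=V_1+V_2$, where $V_1\in C^2$, $V_1''\ge bI$ and
$\sup V_2-\inf V_2\le\delta$. If $e^{\beta\delta}|\sigma|_\infty<a+b$,
then $\G(\sigma)$ has at most one element.
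\end{theorem}

The last theorem exhibits a family of symbols, all with the same kernel,
in which semicontinuity is necessary as well as sufficient.

\begin{theorem}\label{t8}
Let $d=3$, $\nu=1$, $\beta>0$, and let $V$ be even. There is a
continuous symbol $g$ with a nonnegative summable kernel such that, for
$\sigma^c=\sigma_{\rm u}+g+c\one_{\{0\}}$,
\[
\G(\sigma^c)\ne\emptyset\iff c\ge0\iff\sigma^c\text{ is u.s.c.}
\]
\end{theorem}
Ces\`aro summation over cubes corresponds to $c=-4\pi/3$. With that
rule, this $l^2$-bounded interaction has no Gibbs measure in
$\mathcal S$.

\subsection{Comments}

\begin{itemize}
\item {\bf Theorems \ref{t1} and \ref{t2}} contain Theorems 3.1 and 3.2
of \cite{KP}. As there, we start from an exponential one-site estimate.
Bounds like (\ref{ru}) go back to Ruelle \cite{Ru} and to Lebowitz and
Presutti \cite{LP}. The closest recent work is that of Panagiotis and
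Veitch \cite{PV}. For real classical spins on arbitrary graphs they
prove upper density bounds and identify the doubly exponential scale of
boundary conditions. They use an exploration argument, and need
(\ref{J0}) with an additional power of $\log(1/|J_{\ell\ell'}|)$ under
the sum. Lemma \ref{top} below needs no such factor.

\item {\bf Theorem \ref{t3}.} Theorem 3.3 of \cite{KP} bounds the
displacements by the square root of a logarithm. Here the exact power
and constant are found. The one-particle input is Agmon's estimate
\cite{Ag}.

\item {\bf Theorem \ref{t4}.} Theorem 3.4 of \cite{KP}, following
\cite{AKRT}, requires a decomposition of $V$ as in Theorem \ref{t7}.
Even polynomials may have none: for $V=x_1^4+x_2^4+20x_1^2x_2^2$ one has
$V(2t,0)+V(0,2t)-2V(t,t)=-12t^4$. For convex potentials, on the other
hand, that criterion can be better than (\ref{un}). Other approaches use
cluster expansions \cite{PY} or the Dobrushin--Pechersky criterion
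\cite{Pa}. We combine disagreement percolation \cite{vdB} with cluster
swapping \cite{Sh}.

\item {\bf Theorems \ref{t5} and \ref{t6}.} For dipoles of bounded
length, the free energy was constructed by Griffiths \cite{Gr}, and in
an applied field in \cite{App}. Long range order was proved in
\cite{FS,Gi}. Local fields defined only almost surely occur for spin
glasses in \cite{GNS}. We know of no earlier construction of DLR
measures for anharmonic crystals with dipolar forces. Deriving the DLR
equations from the variational principle is the idea of Lanford and
Ruelle \cite{LR}. The usual proofs bound the interaction across the
boundary of a large box by absolute values, which is not possible here.

\item {\bf Theorem \ref{t7}} is the criterion of \cite{KP}, for
translation invariant measures, with the $l^2$ bound $|\sigma|_\infty$
in place of $\hat J_0$. The use of quadratic transport costs with
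operator norms is close to Marton's method \cite{Ma}.

\item {\bf Theorem \ref{t8}.} The construction of $g$ is in the spirit
of Israel \cite{Is}. The loss of magnetization caused by summable
antialigning forces is studied in \cite{BC}.
\end{itemize}

The nonsummable theory is less complete than the summable one. It treats
only translation invariant measures. We do not know whether (\ref{cz})
is optimal, whether the whole of $\G(\sigma_{\rm dip})$ is closed for
$\nu=3$, or whether high-temperature uniqueness holds under (A) alone.

\section{Properties of the Local Gibbs Specification}\label{s4}

Constants $C$ may change from line to line. They never depend on sites,
volumes, fields, boundary conditions or the Gibbs measure.

\subsection{The isolated oscillator}

\begin{lemma}\label{iso}
As $R\to\infty$,
\[
\sup_\ell\rho_\ell(\|\upsilon\|_\infty>R)
\le\exp\{-(c(A_V)-o(1))R^{r+1}\}.
\]
There is $\kappa>0$ with $\sup_\ell\rho_\ell(e^{3\kappa N})<\infty$. If
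$V_\ell(x)/|x|^{2r}\to A$ uniformly in $\ell$, then
$-\log\rho_\ell(\|\upsilon\|_\infty>R)\sim c(A)R^{r+1}$ uniformly in
$\ell$.
\end{lemma}
\pf By (A), the $Z_\ell$ are bounded away from $0$ and $\infty$. Hence
$\rho_\ell\le C\bar\rho\le C'\chi$, where $\bar\rho$ corresponds to the
potential $A_V|x|^{2r}$. By the Feynman--Kac formula, the law of
$\upsilon(\tau)$ under $\bar\rho$ has a density proportional to
$\sum_ne^{-\beta E_n}f_n^2$. Here $E_n>0$ and $f_n$ are the eigenvalues
and normalized eigenfunctions of $-\Delta/2m+a|x|^2/2+A_V|x|^{2r}$.

Fix $t\in(0,1)$ and let $W=t\,c(A_V)|x|^{r+1}/2$, so that
$|\nabla W|^2/2m=t^2A_V|x|^{2r}$. Testing the eigenvalue equation with
$e^{2(W\wedge k)}f_n$ gives
\[
\int\big[(1-t^2)A_V|x|^{2r}-E_n\big]e^{2(W\wedge k)}f_n^2\dd x\le0 .
\]
Split the integral at the radius where the bracket equals $1$, and let
$k\to\infty$. This yields
\[
\int e^{2W}f_n^2\dd x\le(E_n+1)\exp\{C(E_n+1)^{(r+1)/2r}\}.
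\]
Since $(r+1)/2r<1$ and $\sum e^{-\beta E_n/2}<\infty$, we get
$\bar\rho(e^{2W(\upsilon(\tau))})<\infty$.

By Fernique's theorem, $\chi(e^{\lambda\|\upsilon\|_\alpha^2})<\infty$
for some $\lambda>0$. So the event $\|\upsilon\|_\alpha>R^{r+1}$ has
probability at most $Ce^{-\lambda R^{2r+2}}$. Outside it,
$\|\upsilon\|_\infty>R$ implies $|\upsilon(\tau)|>R-1$ at one of
$O(R^{(r+1)/\alpha})$ equally spaced times. Letting $t\to1$ proves the
first claim. The second follows by H\"older's inequality from the first,
Fernique's theorem, and
$\int|\upsilon|^{2r}\dd\tau\ge\beta^{1-r}\|\upsilon\|^{2r}$.

In the last claim, (A) holds with every $A_V<A$, which gives the upper
bound on the probability. For the lower bound, solve
$u'=-\sqrt{2A/m}\,u^r$ with $u(0)=R+1$. Let $w(\tau)=u(|\tau|)e_1$ for
$|\tau|\le\beta/2$, where $e_1$ is a unit vector. Then
\[
\int\Big(\frac m2|w'|^2+A|w|^{2r}\Big)\dd\tau
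=2\sqrt{2mA}\int_0^{\beta/2}u^r|u'|\dd\tau\le c(A)(R+1)^{r+1}.
\]
The Cameron--Martin formula and the symmetry of $\chi$ give
\[
\chi(\|\upsilon-w\|_\infty<1)\ge\chi(\|\upsilon\|_\infty<1)
\exp\Big\{-\frac12\int(m|w'|^2+a|w|^2)\dd\tau\Big\}.
\]
On the event on the left, $\|\upsilon\|_\infty>R$ and
$V_\ell(\upsilon)\le(A+\varepsilon)|w|^{2r}+C_\varepsilon$. Since
$\|w\|^2=o(R^{r+1})$, the claim follows. $\blacksquare$

\medskip
We fix this $\kappa$ and put $X=N^{1/2r}$, so that
$X(\upsilon)\ge\|\upsilon\|$.

\begin{lemma}\label{tilt}
For all $h\in L^2_\beta$ and $q\ge1$, with $C$ independent of $q$,
\begin{equation}\label{one}
\rho_\ell^h(e^{2\kappa N})\le e^{C(1+\|h\|^{1+\gamma})},\qquad
\rho_\ell^h(X^q)^{1/q}\le C(q^{1/2r}+\|h\|^\gamma).
\end{equation}
\end{lemma}
\pf Jensen's inequality gives $\psi_\ell(h)\ge-C\|h\|$, and Young's
inequality gives
$(h,\upsilon)\le\kappa\|\upsilon\|^{2r}+C\|h\|^{1+\gamma}$. With Lemma
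\ref{iso} this proves the first bound. It says that
$2\kappa N=C(1+\|h\|^{1+\gamma})+\eta$ with $\rho^h_\ell(e^\eta)\le1$.
The second bound follows, since $(1+\gamma)/2r=\gamma$. $\blacksquare$

\subsection{Moment estimates}

In this subsection and in Section \ref{s5} we assume (\ref{J0}).

\begin{lemma}\label{first}
There is $C$ such that $\pi_\Lambda(\|\omega_\ell\|\,|0)\le C$ for all
$\Lambda$ and $\ell$, and
$\limsup_{\Lambda\nearrow\bL}\pi_\Lambda(\|\omega_\ell\|\,|\xi)\le C$
for all $\xi\in\Omega^{\rm t}$.
\end{lemma}
\pf Let $u_\ell=\pi_\Lambda(\|\omega_\ell\|\,|\xi)<\infty$ and
$y=\one_{\Lambda^c}\|\xi\|$. By consistency of the kernels and
(\ref{one}), $u\le C+C(Pu)^\gamma+y$ at every site. Fix $\ell$ and put
$a_n=1\vee(P^nu)_\ell$, $d_n=1\vee(P^ny)_\ell$. Applying $P^n$ and
Jensen's inequality, we get $a_n\le D\max\{a_{n+1}^\gamma,d_n\}$ with
$D=2C+1$. Therefore
\[
a_0\le D^{1/(1-\gamma)}
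\max\Big\{a_n^{\gamma^n},\ \max_{j<n}d_j^{\gamma^j}\Big\}.
\]
Since $a_n\le\max_\Lambda u+d_n$ and $\xi\in\Omega^{\rm t}$, we have
$a_n^{\gamma^n}\to1$. Thus
$a_0\le D^{1/(1-\gamma)}\sup_jd_j^{\gamma^j}$. For $\xi=0$ the supremum
is $1$. In general, each $d_j\to1$ as $\Lambda\nearrow\bL$, and
$d_j^{\gamma^j}\to1$ as $j\to\infty$ uniformly in $\Lambda$. So the
supremum tends to $1$. $\blacksquare$

\begin{corollary}\label{c1}
A Gibbs measure is tempered if and only if
$\sup_\ell\mu(\|\omega_\ell\|)<\infty$. Moreover,
$\mu(N(\omega_\ell))\le C$ for all $\mu\in\Gt$ and all $\ell$. Under the
hypotheses of \cite{KP}, the set $\Gt$ and its topology agree with those
defined there.
\end{corollary}
\pf Bounded first moments give $(P^n\|\omega\|)_\ell=O(n^2)$ almost
surely, by the Borel--Cantelli lemma. Conversely, for $\mu\in\Gt$,
\[
\mu(\|\omega_\ell\|\wedge k)\le
\int\big[\pi_\Lambda(\|\omega_\ell\|\,|\xi)\wedge k\big]\mu(\dd\xi).
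\]
Lemma \ref{first} and Fatou's lemma give $\mu(\|\omega_\ell\|)\le C$. By
(\ref{one}), for $q\ge1$,
\[
\sup_\ell\mu\big(X(\omega_\ell)^{q/\gamma}\big)
\le C_q\Big(1+\sup_\ell\mu(\|\omega_\ell\|^q)\Big).
\]
Iteration bounds all moments of $X$.

The tempered measures of \cite{KP} have bounded moments by Theorem 3.2
there. Conversely, the weights of \cite{KP} are summable, so bounded
second moments imply temperedness in their sense. The topologies agree
by \cite[Lemma 4.5]{KP}. $\blacksquare$

\medskip
The next lemma turns a one-site bound into a bound for any number of
sites. For $\phi:C_\beta\to[0,\infty]$ we write
$\phi_\ell=\phi(\omega_\ell)$ and
$\langle t,\phi\rangle=\sum t_\ell\phi_\ell$.

\begin{lemma}\label{top}
Let $\mu\in\Gt$ and $\sup_\ell\mu(\phi_\ell)<\infty$. Suppose that, for
some $K\ge0$ and all $\ell$,
\begin{equation}\label{hyp}
\rho_\ell^{h_\ell}(e^{2\phi})\le\exp\{2K+(P\phi)_\ell\}
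\qquad\mu\text{-a.s.}
\end{equation}
Then $\mu(e^{\langle t,\phi\rangle})\le\exp\{2K\sum t_\ell\}$ for every
summable $t\in[0,1]^{\bL}$.
\end{lemma}
\pf Choose a sequence $\ell_1,\ell_2,\dots$ visiting each site
infinitely often. Starting from $t^0=t$, define
\[
z_n=t^{n-1}_{\ell_n},\qquad
t^n=t^{n-1}-z_n\one_{\ell_n}+\tfrac12z_nP\one_{\ell_n},\qquad
w^n=\sum_{j\le n}z_j\one_{\ell_j}.
\]
These vectors are nonnegative, and $t^n+w^n=t+\frac12Pw^n$. As $P$ is a
contraction in both $l^\infty$ and $l^1$, it follows that $w^n\le2$ and
$\sum_jz_j\le2\sum t_\ell$. In particular $z_n\le2$. The increasing
sequence $w^n$ converges in $l^1$, hence so does $t^n$. Each coordinate
of $t^n$ vanishes infinitely often, so $t^n\to0$ in $l^1$.

Since $z_n\le2$, (\ref{hyp}) and Jensen's inequality bound the
conditional expectation of $e^{\langle t^{n-1},\phi\rangle}$, given the
loops off $\ell_n$, by $e^{Kz_n+\langle t^n,\phi\rangle}$. The map
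$x\mapsto k\wedge x$ is concave, so induction gives
\[
\mu\big(k\wedge e^{\langle t,\phi\rangle}\big)\le
\mu\big(k\wedge e^{K(z_1+\dots+z_n)+\langle t^n,\phi\rangle}\big).
\]
Here $\langle t^n,\phi\rangle\to0$ in $L^1(\mu)$. Let $n\to\infty$ and
then $k\to\infty$. $\blacksquare$

\section{Proof of Theorems \ref{t1} -- \ref{t4}}\label{s5}

\pfof{t1} By Lemmas \ref{tilt} and \ref{first} and Corollary \ref{c1},
the mean of $X(\omega_\ell)$ is bounded uniformly over $\ell$, over the
measures $\pi_\Lambda(\cdot|0)$, and over $\Gt$. So these measures form
a tight family, and its limit points obey the same bound.

Let $\mu_n\to\mu$, where either $\mu_n\in\Gt$, or
$\mu_n=\pi_{\Lambda_n}(\cdot|0)$ with $\Lambda_n\nearrow\bL$. Let $f$ be
bounded, continuous and local. Then $\pi_\Lambda(f|\xi)$ is a bounded
continuous function of $\xi$ and of
$(h^\Lambda_\ell(\xi))_{\ell\in\Lambda}$. The finite partial sums of
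these fields are continuous in $\xi$ and converge in $L^1$, uniformly
over $\mu_n$ and $\mu$. Hence
$\mu_n(\pi_\Lambda f)\to\mu(\pi_\Lambda f)$, and $\mu$ solves the DLR
equations. It is tempered by Corollary \ref{c1}. $\square$

\pfof{t2} By Jensen's inequality,
\begin{equation}\label{hN}
\max\{\|h_\ell\|,\|h_\ell^\Lambda\|\}^{2r}\le\hat J_0^{2r}(PN)_\ell .
\end{equation}
As $1+\gamma<2r$, (\ref{one}) gives (\ref{hyp}) for $\phi=\kappa N$ and
some $K$. Lemma \ref{top} with $t=\one_\Lambda$ proves (\ref{ru}). With
$t=P\one_\Lambda$ it gives
\begin{equation}\label{PN}
\mu\Big(\exp\Big\{\kappa\sum_{\ell\in\Lambda}(PN)_\ell\Big\}\Big)
\le e^{C|\Lambda|}.
\end{equation}
By the DLR equation, with all sums over $\Lambda$,
\begin{equation}\label{dens}
e^{-U_\Lambda(\omega)}\frac{\dd\mu_\Lambda}{\dd\rho_\Lambda}(\omega)
=\int\exp\Big\{\sum(h_\ell^\Lambda(\xi),\omega_\ell)
-\log Z_\Lambda(\xi)\Big\}\mu(\dd\xi).
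\end{equation}
Since $|U_\Lambda|\le\frac12\hat J_0\sum\|\omega_\ell\|^2$, Jensen's
inequality and Lemma \ref{iso} give
\[
-C\sum(1+\|h^\Lambda_\ell\|)\le\log Z_\Lambda
\le C\sum(1+\|h^\Lambda_\ell\|^2).
\]
By Young's inequality and (\ref{hN}), the exponent in (\ref{dens}) is at
most $\sum[C+C\|\omega_\ell\|^{1+\gamma}+\kappa(PN)_\ell(\xi)]$. With
(\ref{PN}) this gives the upper bound in (\ref{den}). The $\mu$-mean of
the exponent is at least $-C\sum(1+\|\omega_\ell\|)$, which gives the
lower bound by Jensen's inequality.

By (\ref{den}) and Lemma \ref{iso}, every fixed real power of the
density has $\rho_\Lambda$-integral at most exponential in $|\Lambda|$.
H\"older's inequality now yields (\ref{ev}). $\square$

\pfof{t3} The upper bounds follow from (\ref{ev}), Lemma \ref{iso} and
the Borel--Cantelli lemma. For the lower bound, fix
$\varepsilon\in(0,1)$ and let
\[
B=\{\upsilon:\|\upsilon\|_\infty^{r+1}>(1-\varepsilon)\log n/c(A)\}.
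\]
Let $G$ be the number of $j\le n$ with $\|h_{\ell_j}\|\le K$. By
(\ref{hN}) and (\ref{PN}), we can fix $K$ so that
$\mu(G<n/2)\le e^{-n}$. For $\|h\|\le K$, H\"older's inequality and
Lemma \ref{iso} give
$\rho_\ell^h(B)\ge c\rho_\ell(B)^{1+\varepsilon}
\ge n^{-1+\varepsilon^2/2}$ for large $n$.

Let $E$ be the event that no $\omega_{\ell_i}$, $i\le n$, lies in $B$.
Let $E_j$ be the same event with $i=j$ omitted. The events
$E_j\cap\{\omega_{\ell_j}\in B\}$ are disjoint, so
\[
1\ge\sum_{j\le n}\mu\big(\one_{E_j}\rho_{\ell_j}^{h_{\ell_j}}(B)\big)
\ge n^{-1+\varepsilon^2/2}\mu(G\one_E).
\]
Thus $\mu(E)\le e^{-n}+2n^{-\varepsilon^2/2}$. Apply the Borel--Cantelli
lemma along $n=2^k$, and use that $Y_n$ is increasing. $\square$

\pfof{t4} Put $\lambda=25\hat J_0$, $\phi=\lambda\|\upsilon\|^2/4$ and
$y=\lambda^{-1/2}\|h_\ell\|$. By (\ref{un}) and Jensen's inequality,
$\psi_\ell(h_\ell)\ge-y$. Also $(h_\ell,\upsilon)\le2\phi+y^2/2$ and
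$y^2\le(P\phi)_\ell$. Hence
\[
\rho_\ell^{h_\ell}(e^{2\phi})\le e^{1+y+y^2/2}\le e^{3/2+(P\phi)_\ell},
\]
and Lemma \ref{top} applies with $K=3/4$.

Let $\omega,\omega'$ be independent with laws $\mu,\mu'\in\Gt$. Put
$\theta=\omega'-\omega$ and
$k_{\ell\ell'}=(\theta_\ell,J_{\ell\ell'}\theta_{\ell'})$. Given
$\omega,\omega'$, declare the bonds $\{\ell,\ell'\}$ open independently,
with probabilities
\[
1-e^{-k^+_{\ell\ell'}}\le
|J_{\ell\ell'}|\,\|\theta_\ell\|\,\|\theta_{\ell'}\| .
\]
Since $x\le3e^{x/3-1}$, we have
$\|\theta_\ell\|^2\le(24/\lambda)\exp\{(\phi_\ell+\phi'_\ell)/3-1\}$.
Consider a self-avoiding path with $n$ bonds. Apply Lemma \ref{top} to
each copy, with $t=1/3$ at the inner sites and $t=1/6$ at the two ends.
It shows that the path is open with probability at most
$(24/\lambda)^n\prod|J_{\ell\ell'}|$. The sum over such paths from a
given site is at most $(24/25)^n$. So all open clusters are almost
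surely finite.

Let $f$ be bounded and depend on the loops in $\Delta\Subset\bL$. Let
$\mathcal C$ be the union of the clusters meeting $\Delta$, and fix a
finite $\Lambda\supset\Delta$. Given both configurations outside
$\Lambda$, the density of $(\omega_\Lambda,\omega'_\Lambda)$ is
\[
\exp\Big\{\frac12\sum_{\ell\in\Lambda,\,\ell'\notin\Lambda}
k_{\ell\ell'}\Big\}
\]
times a function invariant under
$\omega_\Lambda\leftrightarrow\omega'_\Lambda$. Given $\omega,\omega'$,
the probability that $\mathcal C=\Lambda$ is
$\exp\{-\sum k^+_{\ell\ell'}\}$, summed over the same pairs, times
another invariant function. The product of the two exponentials is
$\exp\{-\frac12\sum|k_{\ell\ell'}|\}$. It is invariant too, because the
exchange only reverses the signs of these $k_{\ell\ell'}$. Therefore
$\E[(f(\omega)-f(\omega'))\one_{\mathcal C=\Lambda}]=0$. Summing over
$\Lambda$ gives $\mu(f)=\mu'(f)$.

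It remains to check (\ref{un}) for $\beta\le1/2$; constants are now
independent of $\beta$. Under $\chi$, the time average $\bar\upsilon$
has covariance $(a\beta)^{-1}I$ and is independent of
$\upsilon-\bar\upsilon$. The covariance of the latter is dominated by
its value at $a=0$, where the process is $\sqrt{\beta/m}$ times a fixed
continuous Gaussian loop evaluated at $\tau/\beta$. Anderson's
inequality thus gives $\chi(\|\upsilon\|_\infty\le1)\ge c\beta^{\nu/2}$,
and so $Z_\ell\ge c\beta^{\nu/2}$. With $l=\log\beta^{-1}$, (A) yields
\[
\log\rho_\ell(e^{T\|\upsilon\|^2})\le C(l+\beta T^{r/(r-1)}),
\qquad T>0 .
\]
We may suppose $2Cl\ge1$. Take $T=(l/\beta)^{1-1/r}$. By Jensen's
inequality, (\ref{un}) holds if $25\hat J_0\le T/(2Cl)$, which is the
stated condition. $\square$

\section{Proof of Theorems \ref{t5} -- \ref{t7}}\label{s6}

For a stationary random configuration we write $e_\sigma(\theta)$ for
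the energy of its law. If $(\omega,\theta)$ is jointly stationary and
square integrable, then
\begin{equation}\label{quad}
e_\sigma(\omega+\theta)=e_\sigma(\omega)
+\E(h_0(\omega),\theta_0)+e_\sigma(\theta).
\end{equation}
This is clear for polynomial symbols. It extends to all symbols by
approximation in $L^2$ of the sum of the three spectral measures.

\subsection{Existence of maximizers}

\begin{lemma}\label{usc}
If $\sigma$ is u.s.c., the sets $\{F_\sigma\ge t\}$, $t\in\R$, are
convex and compact. If $\nu=1$ and u.s.c.\ symbols $\sigma_n$ decrease
pointwise to a symbol $\sigma$, then
$F^*(\sigma_n)\downarrow F^*(\sigma)$.
\end{lemma}
\pf The functional $F_\sigma$ is concave. The entropy inequality gives
$s(\mu)\ge H_{\{0\}}(\mu)\ge\kappa\mu(N(\omega_0))-C$, while
$e_\sigma(\mu)\le\frac12|\sigma|_\infty\mu(\|\omega_0\|^2)$. As $r>1$,
the set $\{F_\sigma\ge t\}$ lies in a set $\{\mu(N(\omega_0))\le R\}$.
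The latter is compact, and $s$ is lower semicontinuous. So it suffices
to show that $e_\sigma$ is u.s.c.\ on this set.

Let $\mu_j\to\mu$ in it. By uniform integrability the covariances
converge, so $S_{\mu_j}\to S_\mu$ weakly. Write
$S_{\mu_j}(\dd p)=Q_j(p)\tr S_{\mu_j}(\dd p)$, where $Q_j$ takes values
in the compact set $\mathcal D$ of nonnegative matrices of trace one.
Let $\lambda_j$ be the image of $\tr S_{\mu_j}$ under
$p\mapsto(p,Q_j(p))$. Every weak limit point $\lambda$ of $\lambda_j$
satisfies $\int_{\mathcal D}Q\,\lambda(\dd p,\dd Q)=S_\mu(\dd p)$. The
function $\tr(\sigma(p)Q)$ is u.s.c.\ in $p$ and uniformly Lipschitz in
$Q$, hence jointly u.s.c. This gives
$\limsup e_\sigma(\mu_j)\le e_\sigma(\mu)$.

For the last claim let $t=\lim F^*(\sigma_n)\ge F^*(\sigma)$. The
compact sets $\{F_{\sigma_n}\ge t\}$ are nonempty and nested. At a
common point, $F_\sigma\ge t$ by monotone convergence. $\blacksquare$

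\subsection{The variational principle}

\begin{lemma}\label{EG}
For every symbol, $\Eq(\sigma)\subset\G(\sigma)$.
\end{lemma}
\pf Assume $J(0)=0$ and let $\mu\in\Eq(\sigma)$; then $s(\mu)<\infty$.
We resample a sparse random set of loops and compare the values of
$F_\sigma$.

Let $g_\ell=\sum J'(\ell-\ell')\omega_{\ell'}$, where the kernel $J'$ is
supported in $B=\{\ell:0<\max_j|\ell_j|<n\}$. Independently of
$\omega\sim\mu$, choose a uniformly random coset of $n\Z^d$, and keep
each of its points independently with probability $\varepsilon$. Call
the resulting set $\Gamma$. For $\ell\in\Gamma$, replace $\omega_\ell$
by conditionally independent samples from $\rho^{g_\ell}$. The new
configuration $\omega+\theta$ has a law $\mu'\in\mathcal S$.

\emph{Energy.} Let $S^1$ be the spectral measure of $\theta$ when
$\varepsilon=1$. Thinning multiplies the second moments at distinct
sites by $\varepsilon^2$, and those at a single site by $\varepsilon$.
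So the spectral measure of $\theta$ is
\[
\varepsilon^2S^1(\dd p)
+(\varepsilon-\varepsilon^2)S^1(\mathbf T^d)\frac{\dd p}{(2\pi)^d}.
\]
Since $\int\sigma\dd p=0$, we get $e_\sigma(\theta)=O(\varepsilon^2)$.
The mean of $\rho^g$ is $\nabla\psi(g)$, so (\ref{quad}) gives
\begin{equation}\label{en}
e_\sigma(\mu')-e_\sigma(\mu)=\varepsilon n^{-d}
\mu\big((h_0,\nabla\psi(g_0)-\omega_0)\big)+O(\varepsilon^2).
\end{equation}

\emph{Entropy.} Let $I=\mu(H(\rho^{g_0}|\rho))$. Let $I_n$ be the mean
entropy, relative to $\rho$, of the conditional law of $\omega_0$ given
$\omega_B$. Both are finite. Fix $\Gamma$, and let $\mu^\Gamma$ be the
corresponding law of $\omega+\theta$. For a cube $\Lambda$ put
$\Gamma_0=\{\ell\in\Gamma\cap\Lambda:\ell+B\subset\Lambda\}$ and
$\Lambda'=(\Lambda\setminus\Gamma)\cup\Gamma_0$. For $\ell\in\Gamma_0$
we have $\ell+B\subset\Lambda\setminus\Gamma$. The chain rule,
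superadditivity and convexity therefore give
\[
H_{\Lambda'}(\mu^\Gamma)=H_{\Lambda\setminus\Gamma}(\mu)+|\Gamma_0|I,
\qquad
H_\Lambda(\mu)\ge H_{\Lambda\setminus\Gamma}(\mu)+|\Gamma_0|I_n .
\]
The set $\Lambda'$ contains the cube $\Lambda^-$ obtained from $\Lambda$
by deleting a boundary layer of width $n$. Thus
$H_{\Lambda^-}(\mu^\Gamma)\le H_\Lambda(\mu)+|\Gamma_0|(I-I_n)$. Average
over $\Gamma$ using convexity, and let $\Lambda$ grow. We obtain
\begin{equation}\label{ent}
s(\mu')\le s(\mu)+\varepsilon n^{-d}(I-I_n).
\end{equation}

\emph{Conclusion.} We have $F_\sigma(\mu')\le F_\sigma(\mu)$ and
$H(\rho^g|\rho)=(g,\nabla\psi(g))-\psi(g)$. Letting $\varepsilon\to0$ in
(\ref{en}) and (\ref{ent}) gives
\[
I_n-\mu\big((h_0,\omega_0)\big)+\mu(\psi(g_0))
\le\mu\big((g_0-h_0,\nabla\psi(g_0))\big).
\]
Let $n\to\infty$ with $J'$ fixed. Then $I_n$ increases to
$\mu(H(\mu^0|\rho))$, where $\mu^0$ is the conditional law of $\omega_0$
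given all other loops. Next choose $J'$ so that $g_0\to h_0$ in $L^2$,
which is possible as $J(0)=0$. By (\ref{one}),
$\|\nabla\psi(g)\|\le C(1+\|g\|)$, so all terms converge. In the limit,
\[
\mu\big(H(\mu^0|\rho^{h_0})\big)
=\mu\big(H(\mu^0|\rho)-(h_0,\omega_0)+\psi(h_0)\big)\le0 .
\]
Hence the DLR equations hold for single sites.

Along a subsequence, the polynomial approximations of all $h_\ell$
converge almost surely. Their convergence set is invariant under changes
of finitely many loops. On it, (\ref{pi}) defines consistent kernels
with strictly positive densities; off it, use the kernels
$\rho_\Lambda$. For a specification with strictly positive densities
with respect to a product measure, the one-site DLR equations imply all
the others \cite[Theorem 1.33]{Ge}. $\blacksquare$

\begin{lemma}\label{GE}
Let $\mu\in\G(\sigma)$, and let $\sigma_\Lambda\to\tilde\sigma$
everywhere along a sequence of boxes. Let $\tilde h_0$ be the field
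defined by $\tilde\sigma$. Then, for every $\mu'\in\mathcal S$ with
$s(\mu')<\infty$,
\[
F_{\tilde\sigma}(\mu')-F_{\tilde\sigma}(\mu)\le
\E\big(\tilde h_0(\omega)-h_0(\omega),\,\omega_0'-\omega_0\big),
\]
where $\omega\sim\mu$ and $\omega'\sim\mu'$ are independent.
\end{lemma}
\pf Condition on $\omega$ outside $\Lambda$, and let $W$ be the exponent
in (\ref{pi}). The conditional law of $\omega_\Lambda$ maximizes
$\lambda\mapsto\lambda(W)-H(\lambda|\rho_\Lambda)$. Compare it with
$\lambda=\mu'_\Lambda$ and average, using convexity of the entropy:
\[
\E[W(\omega'_\Lambda)-W(\omega_\Lambda)]
\le H_\Lambda(\mu')-H_\Lambda(\mu).
\]
With $\theta=\omega'-\omega$, the difference in brackets equals
$\sum_{\ell\in\Lambda}(h_\ell(\omega),\theta_\ell)+U_\Lambda(\theta)$.
Also $\E U_\Lambda(\theta)=|\Lambda|e_{\sigma_\Lambda}(\theta)$. Divide
by $|\Lambda|$ and use dominated convergence to get
\[
\E(h_0(\omega),\theta_0)+e_{\tilde\sigma}(\theta)\le s(\mu')-s(\mu).
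\]
In particular $s(\mu)<\infty$. Now apply (\ref{quad}) to $\tilde\sigma$.
$\blacksquare$

\pfof{t5} The inclusion is Lemma \ref{EG}. Since $F_\sigma$ is finite at
the product measure, (a) follows from Lemma \ref{usc}. Part (b) is Lemma
\ref{GE} with $\tilde\sigma=\sigma$. $\square$

\subsection{Moments and uniqueness}

\pfof{t6} Assume $J(0)=0$. Let $x_q$ and $y_q$ be the $L^q(\mu)$ norms
of $X(\omega_0)$ and $\|h_0\|$. By the DLR equation and (\ref{one}),
\begin{equation}\label{boot}
x_{q/\gamma}\le C(q^{1/2r}+y_q^\gamma),\qquad q\ge2 .
\end{equation}
By (\ref{pl}), $y_2$ is finite and at most
$|\sigma|_\infty x_{2/\gamma}$. So $x_{2/\gamma}$ is finite, and then
bounded by a constant because $\gamma<1$. As
$X^{2/\gamma}=N^{2-1/r}$, this is the first claim.

Under the further hypotheses, $J'$ has a bounded symbol and satisfies
H\"ormander's condition. By the Calder\'on--Zygmund theorem \cite{CW},
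in its Hilbert space valued form, convolution with $J$ has norm at most
$Cq$ on $l^q(\Z^d;L^2_\beta)$ for $q\ge2$. The Fej\'er means are
averages of translates of $\sigma$, so they obey the same bound. With
cubes $\Lambda_n$ and $b_n$ from (\ref{b}), so do the polynomial symbols
\[
\sigma_n=\sigma_{\Lambda_n}+(\sigma(0)-\sigma_{\Lambda_n}(0))b_n .
\]
They converge to $\sigma$ boundedly and everywhere.

Apply the $l^q$ bound for $\sigma_n$ to $\omega$ restricted to a large
cube. Take the expectation of the $q$-th power, divide by the volume,
and let the cube grow. This shows that the field of $\sigma_n$ has
$L^q(\mu)$ norm at most $Cqx_q$. By Fatou's lemma, $y_q\le Cqx_q$.

Now (\ref{boot}) shows inductively that all $x_q$ are finite. It also
gives $x_q\le C(q^{1/2r}+(qx_q)^\gamma)$, whence
$x_q\le Cq^{1/(2r-2)}$. Since $X^{2r-2}=N^{1-1/r}$, expanding the
exponential proves (\ref{cz}). $\square$

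\pfof{t7} Put $L=e^{\beta\delta}/(a+b)$, and let $W_2$ be the quadratic
Wasserstein distance on $L^2_\beta$. We first show that
\begin{equation}\label{W}
W_2(\rho^h,\rho^{h'})\le L\|h-h'\| .
\end{equation}
In the definition of $\rho^h$, replace $\chi$ by its projection on
trigonometric polynomials in $\tau$ of degree at most $n$. By the
Bakry--\'Emery and Holley--Stroock criteria, the resulting measure
satisfies the logarithmic Sobolev inequality $H\le(L/2)\mathcal I$,
where $\mathcal I$ is the relative Fisher information. By the
Otto--Villani theorem it satisfies $W_2^2\le2LH$. These three results
are in \cite{BGL}. For the measure with field $h'$ we have
$\mathcal I\le\|h-h'\|^2$, so (\ref{W}) holds for the projected
measures. Fourier sums of H\"older loops converge uniformly, and
$(h,\upsilon)-\int V(\upsilon)\dd\tau$ is bounded above. So these
measures converge weakly as $n\to\infty$, and (\ref{W}) follows by lower
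semicontinuity of $W_2$.

Let $\mu,\mu'\in\G(\sigma)$. For a cube $\Lambda$, take a coupling of
$\mu$ and $\mu'$ minimizing
$w_\Lambda^2=|\Lambda|^{-1}\sum_{\ell\in\Lambda}\E\|\theta_\ell\|^2$,
where $\theta=\omega'-\omega$. Resample one pair
$(\omega_\ell,\omega_\ell')$ from a measurably chosen optimal coupling
of $\rho^{h_\ell(\omega)}$ and $\rho^{h_\ell(\omega')}$. This gives
another coupling of $\mu$ and $\mu'$. By minimality and (\ref{W}),
\[
\E\|\theta_\ell\|^2\le L^2\,\E\|h_\ell(\omega')-h_\ell(\omega)\|^2,
\qquad\ell\in\Lambda .
\]
Choose a polynomial symbol, bounded by $|\sigma|_\infty$, whose field is
within $\varepsilon$ of $h_0$ in both $L^2(\mu)$ and $L^2(\mu')$. Its
action on $\one_\Lambda\theta$ is controlled by Plancherel's theorem.
Inside $\Lambda$, its action on $\one_{\Lambda^c}\theta$ is confined to
a boundary layer of fixed width and has bounded second moments. Hence
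\[
w_\Lambda\le L\big(|\sigma|_\infty w_\Lambda+2\varepsilon+o(1)\big).
\]
As $L|\sigma|_\infty<1$, we get $w_\Lambda\to0$. By stationarity,
$w_\Delta\le w_\Lambda$ whenever $\Lambda$ is a disjoint union of
translates of the cube $\Delta$. Thus $w_\Delta=0$ for every $\Delta$,
and $\mu=\mu'$. $\square$

\section{Absence of Gibbs Measures without Semicontinuity}\label{s7}

We first construct an interaction for which every maximizer is
polarized. We then show that lowering the symbol at the origin excludes
all polarized Gibbs measures and creates no new ones.

\begin{lemma}\label{pol}
There is a continuous symbol $g$ with a nonnegative summable kernel such
that $S_\mu(\{0\})>0$ for all $\mu\in\Eq(\sigma_{\rm u}+g)$.
\end{lemma}
\pf A product of measures $\rho^h$ with nonzero mean has finite specific
entropy and a spectral atom at $0$. So we can fix $\lambda>0$ with
\begin{equation}\label{lam}
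F^*(\sigma_{\rm u}+\lambda\one_{\{0\}})>F^*(\sigma_{\rm u})+1 .
\end{equation}
Put $\eta_k=2^{-k}\lambda$ for $k\ge1$. We choose $g_k=b_{n_k}$
inductively, where $n_1<n_2<\dots$ are powers of two. Write
$\sigma_k=\sigma_{\rm u}+\sum_{j<k}\eta_jg_j$. By Lemma \ref{usc}, $n_k$
can be taken so large that
\begin{equation}\label{ind}
F^*(\sigma_k+2\eta_kg_k)\le F^*(\sigma_k+2\eta_k\one_{\{0\}})+4^{-k}.
\end{equation}
Set $g=\sum\eta_kg_k$ and $\sigma=\sigma_{\rm u}+g$. The kernel of $g$
is nonnegative with sum $\lambda$. Since $g_k\downarrow\one_{\{0\}}$ and
$\sum_{j>k}\eta_j=\eta_k$,
\[
\sigma_k+2\eta_k\one_{\{0\}}\le\sigma,\qquad
\sigma+\eta_k(g_k-g_{k+1})\le\sigma_k+2\eta_kg_k .
\]
For $\mu\in\Eq(\sigma)$, these inequalities and (\ref{ind}) give
\[
\frac{\eta_k}2\int(g_k-g_{k+1})\dd S_\mu
\le F^*(\sigma_k+2\eta_kg_k)-F^*(\sigma)\le4^{-k}.
\]
Multiply by $2^k$ and sum over $k$. The result is
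$\frac\lambda2\int(g_1-\one_{\{0\}})\dd S_\mu\le1$. If $S_\mu(\{0\})=0$,
then $g\le\lambda g_1$ yields
$F^*(\sigma)=F_\sigma(\mu)\le F^*(\sigma_{\rm u})+1$. This contradicts
(\ref{lam}), because $\sigma\ge\sigma_{\rm u}+\lambda\one_{\{0\}}$.
$\blacksquare$

\pfof{t8} Take $g$ from Lemma \ref{pol}. By (\ref{dip}), $\sigma^c$ is
u.s.c.\ exactly when $c\ge0$. In that case $\G(\sigma^c)\ne\emptyset$ by
Theorem \ref{t5}.

Let $c<0$ and suppose that $\mu\in\G(\sigma^c)$. Along the boxes of
Subsection \ref{ss24}, the Fej\'er means of $\sigma^c$ converge
everywhere to $\sigma^0$. So Lemma \ref{GE} applies with
$\tilde\sigma=\sigma^0$ and $\tilde h_0-h_0=|c|M$. The set
$\Eq(\sigma^0)$ is nonempty and convex. As $V$ is even, it is also
invariant under $\omega\mapsto-\omega$. It therefore contains a measure
$\mu'$ with mean zero. Since $\mu((M,\omega_0))=S_\mu(\{0\})$, we obtain
\[
0\le F^*(\sigma^0)-F_{\sigma^0}(\mu)\le-|c|\,S_\mu(\{0\}).
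\]
Thus $\mu\in\Eq(\sigma^0)$ and $S_\mu(\{0\})=0$, contrary to Lemma
\ref{pol}. $\square$

\end{document}
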